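\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\BI}{\mathsf{Ball}_{\mathsf I}^q}
\newcommand{\BD}{\mathsf{Ball}_{\mathsf D}^q}
\newcommand{\VI}{V_{\mathsf I}^q}
\newcommand{\KI}{\mathsf{K}_{\mathsf I}^q}
\newcommand{\KD}{\mathsf{K}_{\mathsf D}^q}
\newcommand{\muI}{\mu_{\mathsf I}^{q,*}}
\newcommand{\muD}{\mu_{\mathsf D}^{q,*}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}

\begin{document}

\title{Insertion- and Deletion-Covering Codes\\ without Recursion}
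\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is $R$-insertion-covering (resp.\ $R$-deletion-covering) if every word of the appropriate length arises from a codeword by $R$ insertions (resp.\ deletions). Lenz, Rashtchian, Siegel, and Yaakobi showed by recursive constructions that such codes exist with asymptotic density $O(R\log R)$, and with density at most $7$ for a single insertion. We give a short proof of these results, with better constants, from one random construction that has no recursive step. A word is cut into two blocks, and a comparison of random labels decides which block is edited. Gao, Kuang, Pikhurko, and Wang used a symmetric comparison of this kind for Tur\'an systems, where it gives density $2^{R+1}$. We show that a biased comparison gives density $\e(R\log R+2)$, for both insertions and deletions and over every alphabet.
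\end{abstract}

\section{Introduction}

A covering code is a set of words whose balls together fill a given space. Such codes have a long history in the Hamming metric~\cite{CHLL}, and their analogues for insertions and deletions arise in algorithms for similarity joins~\cite{Afrati}. In the insertion problem, each $q$-ary word of length $n+R$ has to contain a codeword of length $n$ as a subsequence. In the deletion problem, each word of length $n-R$ has to be contained in one. The quality of a code is measured by its density, the ratio of its size to the sphere-covering bound.

Choosing codewords at random and then repairing the uncovered words one by one gives a density of order $\log n$ for fixed $q$ and $R$. The difficulty is to remove this dependence on $n$. Lenz, Rashtchian, Siegel, and Yaakobi~\cite[Thms.~6, 9, and 14]{LRSY} did so. They proved that single-insertion-covering codes of density at most $7$ exist for all $n$ and $q$, and that the asymptotic optimal density $\mu^*(R)$ of either problem satisfies
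\begin{equation}\label{eq:LRSY}
\mu^*(R)\le \e\big(R\log R+\sqrt{2R\log R}+1\big)\,\mu^*(1)
\end{equation}
for all $R\ge2$ and $q\ge 2$. For binary deletion-covering codes, they removed the factor $\mu^*(1)$ by means of Varshamov-Tenengolts codes. Their proofs follow a scheme of Cooper, Ellis, and Kahng~\cite{CEK} and of Krivelevich, Sudakov, and Vu~\cite{KSV}: a random code handles most prefixes, and a recursively built code handles the suffixes of the remaining words.

Later work has concentrated on alphabets whose size tends to infinity~\cite{PVZ,XSG}. There, insertion-covering codes are closely tied to Tur\'an systems, that is, to families of $r$-sets such that each $(r+R)$-subset of the ground set contains a member. Pikhurko~\cite{Pikhurko} adapted the recursion to Tur\'an systems and obtained density $(1+o(1))R\log R$ relative to the counting bound.

The work closest to ours is that of Gao, Kuang, Pikhurko, and Wang~\cite{GKPW}. They construct Tur\'an systems without recursion, by letting the two halves of a set compete for the first subset in a random order. This gives density $4$ for $R=1$. For general $R$ it gives $2^{R+1}$, which, as they point out, is weaker than the recursive bound for every $R\ge3$. To our knowledge, all previous proofs of an $O(R\log R)$ bound, for words or for sets, are recursive.

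\begin{table*}[t]
\centering
\caption{Upper bounds on the optimal density, valid for every alphabet size $q\ge2$.}
\label{table:results}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllll}
\toprule
Covering Code Type & Length & Bound in \cite{LRSY} & Bound Proved Here & Reference\\
\midrule
1-insertion & all $n$ & $7$ & $4$ & Theorem~\ref{thm:single}\\
$R$-insertion & $n\to\infty$ & $\e(R\log R+\sqrt{2R\log R}+1)\,\muI(1)$ & $\e(R\log R+2)$ & Theorem~\ref{thm:multiple}\\
$R$-deletion & $n\to\infty$ & $\e(R\log R+\sqrt{2R\log R}+1)\,\muD(1)$ & $\e(R\log R+2)$ & Theorem~\ref{thm:multiple}\\
\bottomrule
\end{tabular}
\end{table*}

\subsection{Our Results}

We prove that, for both problems and all $R\ge1$ and $q\ge2$,
\[
\mu^*(R)\le \e(R\log R+2).
\]
This implies \eqref{eq:LRSY} and its binary refinement. The same construction gives density at most $4$ for a single insertion, at every length and over every alphabet. Table~\ref{table:results} compares these bounds with those of~\cite{LRSY}.

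The main contribution is the proof. It uses no induction on the length, no limiting argument for a recurrence, no codes of smaller radius, no sampling weighted by ball sizes, and no computer search. The only results it quotes are the formula for the size of an insertion ball and Hoeffding's inequality.

\subsection{Overview of Our Techniques}

Cut the word to be covered into a left block and a right block, and attach a random label to every possible result of editing a block. We make all $R$ edits in the block that can reach the smaller label. The other block survives intact, so the edited word has a property that can be checked from that word alone: the label of one block is below every label reachable from the other. Few words have this property, and they form the code. For equal blocks and identically distributed labels, this is the idea of~\cite{GKPW}. It loses a factor $2^R$, because half of a word admits only a $2^{-R}$ fraction of the possible edits.

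To avoid this loss we make the left block $R$ times as long as the right one, much as in~\cite{KSV,LRSY,Pikhurko}. Editing the right block is now $R^R$ times as expensive as editing the left one. The new ingredient is an \emph{additive offset} on the labels of the right block. Suitably normalized, an offset $c$ adds $c$ to the cost of the left block, but multiplies the cost of the right block by $\e^{-c}$. The total is $c+1+R^R\e^{-c}$, which equals $R\log R+2$ at $c=R\log R$. Using the left block in place of the whole word costs a further factor $(1+1/R)^R<\e$.

Section~\ref{sec:def} sets up notation common to the two problems. Section~\ref{sec:lower} records the lower bound needed for the comparison with~\eqref{eq:LRSY}. Section~\ref{sec:single} gives the construction and applies it to one insertion, and Section~\ref{sec:multiple} applies it to all radii. Section~\ref{sec:conc} lists some open questions.

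\section{Notations, Definitions, and Preliminaries}\label{sec:def}

Let $\Sigma_q=\{0,\dots,q-1\}$ with $q\ge2$, and put $\alpha=(q-1)/q$. Logarithms are natural. Unless stated otherwise, asymptotic notation refers to growing length, with all other parameters fixed. We write $\bfy\bfz$ for the concatenation of two words and $\rho(\bfy)$ for the number of runs of $\bfy$.

For $\bfx\in\Sigma_q^n$, let $\BI(\bfx,R)$ and $\BD(\bfx,R)$ be the sets of words that arise from $\bfx$ by exactly $R$ insertions and by exactly $R$ deletions. For every $\bfx$, the first set has size~\cite{Lev74}
\begin{equation}\label{eq:ball}
\VI(n,R)=\sum_{i=0}^R\binom{n+R}{i}(q-1)^i\sim\frac{((q-1)n)^R}{R!}.
\end{equation}
Also $|\BD(\bfx,1)|=\rho(\bfx)$, since two single deletions have the same result exactly when they occur in the same run.

\begin{defn}
A code $\C\subseteq\Sigma_q^n$ is {\bf $R$-insertion-covering} if the sets $\BI(\bfx,R)$, $\bfx\in\C$, have union $\Sigma_q^{n+R}$. It is {\bf $R$-deletion-covering} if the sets $\BD(\bfx,R)$, $\bfx\in\C$, have union $\Sigma_q^{n-R}$. The least sizes of such codes are $\KI(n,R)$ and $\KD(n,R)$. As in~\cite{LRSY}, the {\bf asymptotic optimal densities} are
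\begin{align*}
\muI(R)&=\limsup_{n\to\infty}\frac{\KI(n,R)\,\VI(n,R)}{q^{n+R}},\\
\muD(R)&=\limsup_{n\to\infty}\frac{\KD(n,R)\,n^R(q-1)^R}{q^n\,R!}.
\end{align*}
\end{defn}

We treat both problems at once by taking the viewpoint of the word to be covered. For $\bfy\in\Sigma_q^m$ with $m\ge R$, we use the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
 & Insertion problem & Deletion problem\\
\midrule
$\Gamma(\bfy)$ & $\BD(\bfy,R)$ & $\BI(\bfy,R)$\\
$\delta$ & $-R$ & $R$\\
$D(m)$ & $(\alpha m)^R/R!$ & $((q-1)m)^R/R!$\\
$\mu^*(R)$ & $\muI(R)$ & $\muD(R)$\\
\bottomrule
\end{tabular}
\end{center}
Thus $\Gamma(\bfy)\subseteq\Sigma_q^{m+\delta}$ is the nonempty set of words that cover~$\bfy$. We write $d(\bfy)=|\Gamma(\bfy)|$. Let $\kappa(m)$ be the least value of $|\C|/q^{m+\delta}$ over all codes $\C\subseteq\Sigma_q^{m+\delta}$ that cover $\Sigma_q^m$. By the definitions and \eqref{eq:ball},
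\begin{equation}\label{eq:mu}
\mu^*(R)=\limsup_{m\to\infty}\kappa(m)D(m).
\end{equation}

For a uniformly random $\bfy\in\Sigma_q^m$, the $m-1$ events $y_i\ne y_{i+1}$ are independent and have probability $\alpha$ each, so $\rho(\bfy)-1$ is binomially distributed. Call $\bfy$ {\bf typical} if
\[
|\rho(\bfy)-1-\alpha(m-1)|\le m^{2/3}.
\]
Hoeffding's inequality~\cite{Hoeffding} states that a binomial variable with $k$ trials deviates from its mean by more than $w$ with probability at most $2\e^{-2w^2/k}$. Hence the fraction of atypical words is at most $2\exp(-2m^{1/3})=o(m^{-R})$.

\section{Lower Bounds}\label{sec:lower}

Our upper bounds do not involve $\mu^*(1)$. To deduce the literal form of \eqref{eq:LRSY} from them, we need the sphere-covering bound for radius one. It appears in~\cite{LRSY}, and we include a proof.

\begin{proposition}\label{prop:lower}
In both problems, $\mu^*(1)\ge1$.
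\end{proposition}
\begin{proof}
For insertions, each codeword covers $\VI(n,1)$ of the $q^{n+1}$ words, which gives the claim. For deletions, there are $(1-o(1))q^{n-1}$ typical words of length $n-1$. A codeword that covers one of them has at most two more runs than that word, so it covers at most $(1+o(1))\alpha n$ words. Hence $\KD(n,1)\ge(1-o(1))q^n/((q-1)n)$.
\end{proof}

\section{Single-Insertion-Covering Codes}\label{sec:single}

We first treat radius one, where the bound holds at every length.

\begin{thm}\label{thm:single}
For all $n\ge1$ and $q\ge2$,
\[
\KI(n,1)\le\frac{4q^{n+1}}{(n+2)(q-1)}\le\frac{4q^{n+1}}{(n+1)(q-1)+1}.
\]
\end{thm}

The following lemma contains the only construction in the paper, so we state it for both problems and any radius. Its parameters are an offset $p$ and a scale $s$. Theorem~\ref{thm:single} needs only $p=0$ and $s=1$, which is the construction of~\cite{GKPW} carried over from sets to words.

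\begin{lemma}\label{lem:main}
Let $a,b\ge R$ be integers, and let $0\le p\le1$ and $s>0$. For uniformly random $\bfy\in\Sigma_q^a$ and $\bfz\in\Sigma_q^b$,
\begin{equation}\label{eq:main}
\kappa(a+b)\le p+\E\left[\frac{s}{d(\bfz)+1}\right]+\E\left[\frac{(1-p)^{d(\bfy)+1}}{s\,(d(\bfy)+1)}\right].
\end{equation}
\end{lemma}
\begin{proof}
Choose labels $f(\bfu)$ for $\bfu\in\Sigma_q^{a+\delta}$ and $g(\bfv)$ for $\bfv\in\Sigma_q^{b+\delta}$, all independent and uniform on $[0,1]$. For $\bfy\in\Sigma_q^a$ and $\bfz\in\Sigma_q^b$, put
\[
F(\bfy)=\min_{\bfu\in\Gamma(\bfy)}f(\bfu),\qquad G(\bfz)=\min_{\bfv\in\Gamma(\bfz)}g(\bfv).
\]
With $\bfu,\bfv,\bfy,\bfz$ ranging over all words of these lengths, define two subsets of $\Sigma_q^{a+b+\delta}$ by
\begin{align*}
\C_1&=\{\bfu\bfz: f(\bfu)\le p+s\,G(\bfz)\},\\
\C_2&=\{\bfy\bfv: F(\bfy)> p+s\,g(\bfv)\}.
\end{align*}

The code $\C_1\cup\C_2$ covers $\Sigma_q^{a+b}$ for every choice of labels. Indeed, given $\bfy\bfz$, let $\bfu\in\Gamma(\bfy)$ and $\bfv\in\Gamma(\bfz)$ attain the two minima. Both $\bfu\bfz$ and $\bfy\bfv$ cover $\bfy\bfz$. If $f(\bfu)\le p+s\,g(\bfv)$, then $\bfu\bfz\in\C_1$, and otherwise $\bfy\bfv\in\C_2$.

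It remains to bound the expected size of the code. The minimum of $d$ labels exceeds $w\in[0,1]$ with probability $(1-w)^d$, so its mean is $1/(d+1)$. For any fixed $\bfu\bfz$, conditioning on $g$ gives
\[
\Prob[\bfu\bfz\in\C_1]\le \E[p+s\,G(\bfz)]=p+\frac{s}{d(\bfz)+1}.
\]
For any fixed $\bfy\bfv$, the variable $p+s\,g(\bfv)$ is uniform on $[p,p+s]$ and independent of $F(\bfy)\le 1$, so
\[
\Prob[\bfy\bfv\in\C_2]\le\frac1s\int_p^1(1-w)^{d(\bfy)}\,\mathrm{d}w=\frac{(1-p)^{d(\bfy)+1}}{s\,(d(\bfy)+1)}.
\]
Averaging over the words shows that the expectation of $(|\C_1|+|\C_2|)/q^{a+b+\delta}$ is at most the right side of \eqref{eq:main}. Some choice of labels does at least as well as the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Here $d(\bfy)=\rho(\bfy)$. For a uniformly random $\bfy\in\Sigma_q^m$, the binomial distribution of $\rho(\bfy)-1$ gives
\[
\E\big[w^{\rho(\bfy)}\big]=w(1-\alpha+\alpha w)^{m-1}\le(1-\alpha+\alpha w)^m
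\]
for $0\le w\le 1$. Integrating over this interval, we get
\[
\E\left[\frac1{\rho(\bfy)+1}\right]\le\frac1{\alpha(m+1)}.
\]
Apply Lemma~\ref{lem:main} with $p=0$, $s=1$, $a=\lceil(n+1)/2\rceil$, and $b=\lfloor(n+1)/2\rfloor$. Since $a,b\ge n/2$,
\[
\frac{\KI(n,1)}{q^n}\le\frac1{\alpha(a+1)}+\frac1{\alpha(b+1)}\le\frac4{\alpha(n+2)}.\qedhere
\]
\end{proof}

\section{Multiple-Insertion/Deletion-Covering Codes}\label{sec:multiple}

We now use the offset to prove the main result.

\begin{thm}\label{thm:multiple}
Let $q\ge2$ and $R\ge1$. In both problems, for every real $t\ge1$,
\begin{equation}\label{eq:bound}
\mu^*(R)\le\left(1+\frac1t\right)^R(R\log t+2).
\end{equation}
In particular, $t=R$ shows that $\muI(R)$ and $\muD(R)$ are at most $\e(R\log R+2)$.
\end{thm}

Besides Lemma~\ref{lem:main}, we only need to know that a typical word is covered by many words. The count below is a version of a classical estimate of Levenshtein~\cite{Lev66}.

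\begin{lemma}\label{lem:degree}
In both problems, $d(\bfy)\ge(1-o(1))D(m)$ uniformly over all typical $\bfy\in\Sigma_q^m$.
\end{lemma}
\begin{proof}
In the deletion problem this follows from \eqref{eq:ball}. In the insertion problem, list the $\rho(\bfy)-1$ positions $i$ with $y_i\ne y_{i+1}$, and delete the symbols at $R$ of them, no two consecutive in the list. Match the resulting word into $\bfy$ greedily from the left. The matching skips exactly the deleted positions, because at a deleted position $i$ the next symbol to be matched is $y_{i+1}\ne y_i$. Distinct choices therefore give distinct words, and for large $m$,
\[
d(\bfy)\ge\binom{\rho(\bfy)-R}{R}\ge(1-o(1))\frac{(\alpha m)^R}{R!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
For large $m$, apply Lemma~\ref{lem:main} with
\[
b=\left\lfloor\frac m{t+1}\right\rfloor,\quad a=m-b,\quad s=t^{-R},\quad p=\frac{R\log t}{D(a)}.
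\]
These values satisfy $D(b)\sim sD(a)$ and $\e^{-pD(a)}=s$. For typical $\bfy$ and $\bfz$, Lemma~\ref{lem:degree} therefore gives
\[
\frac{s}{d(\bfz)+1}\le\frac{1+o(1)}{D(a)}
\]
and
\[
\frac{(1-p)^{d(\bfy)+1}}{s\,(d(\bfy)+1)}\le\frac{\e^{-p\,d(\bfy)}}{s\,d(\bfy)}\le\frac{1+o(1)}{D(a)}.
\]
For atypical words both left sides are at most the constant $1/s$, so these words contribute $o(m^{-R})=o(1/D(a))$ to the expectations in \eqref{eq:main}. Hence
\[
\kappa(m)\le\frac{R\log t+2+o(1)}{D(a)}.
\]
Since $D(m)/D(a)\to(1+1/t)^R$, the theorem follows from~\eqref{eq:mu}.
\end{proof}

\begin{corollary}
For all $R\ge2$ and $q\ge2$, inequality \eqref{eq:LRSY} holds for insertions and for deletions, both with and without the factor $\mu^*(1)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:multiple} with $\sqrt{2R\log R}\ge1$ and Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
For $R\ge2$, taking $t=R\log R$ in \eqref{eq:bound} gives
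\[
\mu^*(R)\le\e^{1/\log R}(R\log R+R\log\log R+2),
\]
which is $(1+o(1))R\log R$ as $R\to\infty$. This is the growth obtained recursively for Tur\'an systems in~\cite{Pikhurko}. Taking $t=1$ gives the constant $2^{R+1}$ of~\cite{GKPW}.
\end{remark}

\begin{remark}
Lemma~\ref{lem:main} uses only that the sets $\Gamma(\bfy)$ are nonempty and that an edit of one block is an edit of the whole word. It thus applies when $\Gamma(\bfy)$ is the Hamming ball of radius $R$, with $\delta=0$ and $d(\bfy)\sim D(m)=((q-1)m)^R/R!$. So \eqref{eq:bound} also holds for substitutions, which proves the $O(R\log R)$ bound of~\cite{KSV} without recursion.
\end{remark}

\section{Conclusion}\label{sec:conc}

One biased comparison between two blocks gives covering codes of asymptotic density at most $\e(R\log R+2)$ for insertions and for deletions, and its unbiased case gives density at most $4$ for one insertion at every length. We do not know whether the order $R\log R$ can be reduced, or whether $4$ is the right constant for a single insertion. Since the covering property holds for arbitrary labels, it would also be interesting to find easily computed labels that achieve \eqref{eq:bound} over a fixed alphabet. For Tur\'an systems with $R=1$, an explicit choice is given in~\cite{GKPW}.

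\begin{thebibliography}{99}

\bibitem{CHLL}
G.~Cohen, I.~Honkala, S.~Litsyn, and A.~Lobstein, \emph{Covering Codes}. Amsterdam: North-Holland, 1997.

\bibitem{Afrati}
F.~N. Afrati, A.~Das~Sarma, A.~Rajaraman, P.~Rule, S.~Salihoglu, and J.~D. Ullman, ``Anchor-points algorithms for Hamming and edit distances using MapReduce,'' in \emph{Proc. Int. Conf. Database Theory}, 2014.

\bibitem{LRSY}
A.~Lenz, C.~Rashtchian, P.~H. Siegel, and E.~Yaakobi, ``Covering codes using insertions or deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~6, pp. 3376--3388, 2021. arXiv:1911.09944.

\bibitem{CEK}
J.~N. Cooper, R.~B. Ellis, and A.~B. Kahng, ``Asymmetric binary covering codes,'' \emph{J. Combin. Theory Ser. A}, vol.~100, pp. 232--249, 2002.

\bibitem{KSV}
M.~Krivelevich, B.~Sudakov, and V.~H. Vu, ``Covering codes with improved density,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, pp. 1812--1815, 2003.

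\bibitem{PVZ}
O.~Pikhurko, O.~Verbitsky, and M.~Zhukovskii, ``New bounds for the optimal density of covering single-insertion codes via the Tur\'an density,'' \emph{IEEE Trans. Inf. Theory}, 2025. arXiv:2409.06425.

\bibitem{XSG}
C.~Xie, Y.~Sun, and G.~Ge, ``New bounds for covering codes under insertions or deletions,'' arXiv:2606.15379, 2026.

\bibitem{Pikhurko}
O.~Pikhurko, ``Constructions of Tur\'an systems that are tight up to a multiplicative constant,'' \emph{Adv. Math.}, 2025. arXiv:2406.07443.

\bibitem{GKPW}
J.~Gao, P.~Kuang, O.~Pikhurko, and Y.~Wang, ``An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems,'' arXiv:2608.23967, 2026.

\bibitem{Lev74}
V.~I. Levenshtein, ``Elements of coding theory,'' in \emph{Discrete Mathematics and Mathematical Problems of Cybernetics}. Moscow: Nauka, 1974 (in Russian).

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp. 13--30, 1963.

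\bibitem{Lev66}
V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp. 707--710, 1966.

\end{thebibliography}

\end{document}
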